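\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Kh}{\widehat{K}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Critical Pressures and Inf-Sup Stability of Taylor-Hood Elements on
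General Hexahedral Meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove inf-sup stability of the Taylor-Hood elements
$\mathbb{Q}_k$--$\mathbb{Q}_{k-1}$, $k\geq2$, on shape-regular meshes of
trilinear hexahedra. The existing analysis in three dimensions, due to
W.~Zulehner, requires the cells to be parallelepipeds. We need no restriction
on the distortion of any cell in three situations: for slip conditions on an
arbitrary mesh, for no-slip conditions on a mesh with a closed layer of
boundary cells, and for no-slip conditions on any fine quasi-uniform mesh of a
smooth domain. For no-slip conditions on a quasi-uniform mesh of a polyhedron,
a hypothesis remains only for the boundary cells within a fixed number of mesh
widths from the edges of the domain.

The proof has two steps. Velocities which follow the coordinate lines of the
cells control the pressure up to \textit{critical functions} concentrated at
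the boundary. These are then eliminated by testing with the product of the
pressure and a trilinear vector field which expands the boundary cells.
\end{abstract}

\section{Introduction}

In 1973, Taylor and Hood \cite{TH} proposed to approximate the velocity and
the pressure of an incompressible flow by continuous finite elements whose
degrees differ by one. The inf-sup stability of these pairs is well understood
on triangles and quadrilaterals \cite{BP,Verfuerth,Stenberg90,BrezziFalk} and
on tetrahedra \cite{Boffi}; see also \cite{Stenberg87} for three-dimensional
elements of low order. The hexahedral pair $\mathbb{Q}_k$--$\mathbb{Q}_{k-1}$
is a standard choice in computations, but its theory is less complete. The
closest result known to us is that of Zulehner \cite{Zulehner}. It covers all
$k\geq2$ and, in three dimensions, is restricted to meshes of parallelepipeds.
By continuity, one can also admit meshes in which \textit{all} cells are
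sufficiently close to parallelepipeds. Unstructured hexahedral meshes are in
general not of this kind, and to our knowledge their stability has remained
open.

The obstruction is a matter of degrees. If $F$ is the map from the reference
cube to a cell, the coupling of velocity and pressure on this cell is the
integral of $\hat{\bv}\cdot\operatorname{cof}(DF)\nabla\hat q$. For
quadrilaterals and parallelepipeds, the integrand has degree $2k-1$ in each
variable. Gauss-Lobatto quadrature is then exact and decouples the velocity
nodes. For a general hexahedron the degree is $2k$ and this argument is lost.

Our proof resembles a strategy which Carstensen and Sauter \cite{CS} used for
Crouzeix-Raviart elements on triangles, building on \cite{SV,BaranStoyan}.
They first test the pressure with a well-understood subspace of the
velocities. The pressures which escape, the \textit{critical functions}, are
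attached to exceptional points of the mesh and are given by Jacobi
polynomials. A second, special family of velocities is then shown to detect
them. The advantage is that the kernel of the full coupling matrix never has
to be computed.

In our setting, the first subspace consists of the \textit{tangential fields}
of Definition \ref{DefW}. For every pressure $q$ it contains a field $\bv$
with $\bv\cdot\nabla q\geq0$ \textit{pointwise}, however distorted the cells
are, so no quadrature is needed. This field is a sum of edge bubbles. They are
hexahedral counterparts of the test functions used on simplices in
\cite{BP,Boffi}; on a distorted hexahedron, it is only their sum that has a
sign. The field is tangential to the boundary but does not vanish there. Under
no-slip conditions, critical functions therefore appear, and we show that they
are concentrated in the boundary cells. To eliminate them, we use that $q\bP$
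is a discrete velocity for every piecewise trilinear vector field $\bP$. This
multiplier, of the type familiar from Rellich identities, shows that a
spurious pressure cannot concentrate in cells where $\Div\bP$ is positive.

Our conclusion is that, for every $k\geq2$ and for shape-regular cells of
arbitrary distortion,
\begin{equation}
\mathbb{Q}_k\text{--}\mathbb{Q}_{k-1}\text{ is uniformly inf-sup stable on
hexahedral meshes}\label{main}
\end{equation}
in each of the following cases:
\begin{itemize}
\item only the normal velocity is prescribed in the velocity space, as for
slip conditions or for no-slip conditions whose tangential part is imposed by
Nitsche's method;
\item no-slip conditions hold and the mesh has a closed layer of boundary
cells;
\item no-slip conditions hold, the domain is smooth, and the mesh is
quasi-uniform and sufficiently fine.
\end{itemize}

For no-slip conditions on a polyhedron without such a layer, our result is not
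unconditional. We prove (\ref{main}) for quasi-uniform meshes under a
hypothesis on the $O(h^{-1})$ boundary cells next to the edges of the domain;
all other cells are arbitrary. We give two explicit hypotheses of this kind,
and we do not know whether one can dispense with them. The dependence of the
constants on $k$ is not studied.

Section \ref{SecSetting} contains the definitions and the main theorems, which
are proved in Section \ref{SecProof}. Interpolation estimates, a computation
on a single cell, and an example are deferred to the appendices
\S\ref{AppInterp}, \S\ref{AppTwist}, \S\ref{AppCube}.

\section{Setting\label{SecSetting}}

\subsection{The Continuous Problem}

Let $\Omega\subset\mathbb{R}^3$ be a bounded Lipschitz domain with outer
normal $\bn$. We consider
\[
-\Delta\bu+\nabla p=\mathbf{f},\qquad\Div\bu=0\qquad\text{in }\Omega,
\]
either with the no-slip condition $\bu=\mathbf{0}$ on $\partial\Omega$, or
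with $\bu\cdot\bn=0$ and a tangential condition which is imposed in weak form.
We write $(\cdot,\cdot)_D$ and $\Vert\cdot\Vert_D$ for the scalar product and
norm of $L^2(D)$ and omit $D=\Omega$. Spaces of vector fields are printed in
bold. We fix a number $\beta>0$ with
\begin{equation}
\beta\Vert q\Vert\leq\sup_{\bu\in\mathbf{H}_0^1(\Omega)\setminus\{0\}}
\frac{(q,\Div\bu)}{\Vert\nabla\bu\Vert}\qquad\text{for all }q\in L^2(\Omega)
\text{ with }\int_\Omega q=0.\label{continfsup}
\end{equation}
Such a number exists for every bounded Lipschitz domain \cite{GR}.

\subsection{Discretization on Hexahedral Meshes}

Let $\Kh=[0,1]^3$, and let $\mathbb{Q}_m$ consist of the polynomials of degree
at most $m$ in each variable. A \textit{cell} is a set $K=F_K(\Kh)$, where
$F_K\in(\mathbb{Q}_1)^3$ is injective and $J_K:=\det DF_K>0$ on $\Kh$. Its
vertices, edges, and faces are the images of those of $\Kh$. Cells need not be
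convex and faces need not be planar. A \textit{mesh} $\T$ is a finite set of
cells with union $\overline\Omega$, any two of which are disjoint or meet in a
common vertex, edge, or face. The two bilinear parametrizations of a common
face differ by a symmetry of the unit square.

With $h_K:=\operatorname{diam}K$, shape regularity is measured by a number
$\sigma$ such that
\begin{equation}
|DF_K|\leq\sigma h_K,\qquad|DF_K^{-1}|\leq\sigma h_K^{-1}\qquad
\text{on }\Kh\text{ for all }K\in\T.\label{shape}
\end{equation}
We set $h:=\max_Kh_K$ and $\kappa:=h/\min_Kh_K$. The \textit{boundary cells}
form the set
\[
\T_\partial:=\{K\in\T:K\cap\partial\Omega\neq\emptyset\}.
\]
Each of them has a vertex on $\partial\Omega$. All other cells are
\textit{inner cells}.

Let $\E_i(K)$, $i=1,2,3$, be the set of the four edges of $K$ whose preimages
are parallel to the $i$-th axis. On the preimage of $E\in\E_i(K)$, the
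derivative $\partial_iF_K$ equals a constant \textit{edge vector} $\bt_E$. We
introduce the numbers
\begin{equation}
\begin{aligned}
m_K&:=\min\{\det[\bt_{E_1}\mid\bt_{E_2}\mid\bt_{E_3}]:E_i\in\E_i(K)\},\\
\tau_K&:=\max\{|\det[\bt_E\mid\bt_{E'}\mid\bt_{E''}]|:
E,E'\in\E_i(K),\ E''\in\E_j(K),\ i\neq j\}.
\end{aligned}\label{deftwist}
\end{equation}
We call $\tau_K$ the \textit{twist} of $K$. A parallelepiped has $m_K=|K|$ and
$\tau_K=0$.

The finite element spaces are
\[
S_m:=\{v\in C^0(\overline\Omega):v\circ F_K\in\mathbb{Q}_m\ \ \forall K\in\T\},
\qquad S_{m,0}:=S_m\cap H_0^1(\Omega).
\]
We denote the nodal basis of $S_1$ by $(\varphi_z)$, and we let $\chi$ be the
sum of the $\varphi_z$ over all vertices $z\in\Omega$. Thus $\chi=0$ on
$\partial\Omega$ and $\chi=1$ on the inner cells.

Let $k\geq2$. The pressure space is
$M_{k-1}:=\{q\in S_{k-1}:\int_\Omega q=0\}$. The velocity space is $\bS_{k,0}$
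for no-slip conditions and otherwise
\[
\bS_{k,\mathrm{slip}}:=\{\bv\in\bS_k:\bv\cdot\bn=0\text{ a.e. on }
\partial\Omega\}.
\]
We use the norm of Nitsche's method,
\[
\Vert\bv\Vert_{1,\T}^2:=\Vert\nabla\bv\Vert^2+\sum_{K\in\T}h_K^{-1}
\Vert\bv\Vert_{\partial K\cap\partial\Omega}^2,
\]
which dominates $\Vert\nabla\bv\Vert$ and coincides with it on $\bS_{k,0}$.

\begin{definition}
For a subspace $\mathbf{X}\subset\bS_{k,\mathrm{slip}}$ and $q\in S_{k-1}$,
let
\[
s_{\mathbf{X}}(q):=\sup\{(q,\Div\bv):\bv\in\mathbf{X},\
\Vert\bv\Vert_{1,\T}\leq1\},\qquad s(q):=s_{\bS_{k,0}}(q).
\]
The pair $\mathbf{X}\times M_{k-1}$ is \emph{inf-sup stable with constant}
$c>0$ if $s_{\mathbf{X}}(q)\geq c\Vert q\Vert$ for all $q\in M_{k-1}$.
\end{definition}

Our first theorem makes no assumption beyond (\ref{shape}).

\begin{theorem}
\label{ThmSlip}On every mesh, $\bS_{k,\mathrm{slip}}\times M_{k-1}$ is inf-sup
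stable with a constant which depends only on $\sigma$, $k$, and $\beta$.
\end{theorem}

The other two theorems concern no-slip conditions.

\begin{theorem}
\label{ThmNoSlip}The pair $\bS_{k,0}\times M_{k-1}$ is inf-sup stable in each
of the following cases.
\begin{enumerate}
\item[(a)] For every $K\in\T_\partial$, the set $K\cap\partial\Omega$ is a
face of $K$. The constant depends only on $\sigma$, $k$, and $\beta$.
\item[(b)] There is a bounded domain $G$ of class $C^3$ such that all vertices
of $\T$ lie in $\overline G$ and those on $\partial\Omega$ lie on
$\partial G$, and $h\leq h_0$. The constant is $c/\kappa$, where $c,h_0>0$
depend only on $\sigma$, $k$, $\beta$, and $G$.
\item[(c)] Every $K\in\T_\partial$ has a vertex in $\Omega$ and satisfies
$4k\tau_K\leq m_K$. The constant depends only on $\sigma$, $k$, and $\beta$.
\end{enumerate}
\end{theorem}

Case (c) includes all meshes of parallelepipeds in which every cell has an
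inner vertex, and it does not restrict the inner cells. If $\Omega$ is a
polyhedron, we denote the union of its closed edges by $\Sigma$ and put
\[
\T_\Sigma^L:=\{K\in\T_\partial:\dist(K,\Sigma)\leq Lh\}.
\]

\begin{theorem}
\label{ThmPoly}Let $\Omega$ be a Lipschitz polyhedron and $0<\gamma\leq1$.
There are $L,c>0$, depending only on $\sigma$, $k$, $\Omega$, and $\gamma$,
such that on every mesh
\begin{equation}
c\Vert q\Vert\leq\kappa\,s(q)+\Big(\sum_{K\in\T_\Sigma^L}h_K^2
\Vert\nabla q\Vert_K^2\Big)^{1/2}\qquad\forall q\in M_{k-1}.\label{uncond}
\end{equation}
The pair $\bS_{k,0}\times M_{k-1}$ is inf-sup stable with constant $c/\kappa$
if every $K\in\T_\Sigma^L$ has a vertex in $\Omega$ and one of the following
conditions holds.
\begin{enumerate}
\item[(i)] $4k\tau_K\leq m_K$ for all $K\in\T_\Sigma^L$.
\item[(ii)] There is a field $\bxi:\overline\Omega\to\mathbb{R}^3$ with
$|\bxi|\leq1$ and Lipschitz constant at most $1/(Lh)$ such that
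$\bxi\cdot\nabla\chi\geq\gamma|\nabla\chi|$ on all $K\in\T_\Sigma^L$.
\end{enumerate}
\end{theorem}

Condition (ii) says that, near $\Sigma$, the level surfaces of $\chi$ are
transversal to a slowly varying direction. Appendix \ref{AppCube} verifies it,
simultaneously for all $k$, for fine Cartesian meshes whose vertices near
$\Sigma$ are displaced in each coordinate by a fixed fraction $\delta<1/8$ of
the grid spacing.

\section{Proof of Theorems \ref{ThmSlip}--\ref{ThmPoly}\label{SecProof}}

\subsection{Edge Bubbles and Tangential Fields for the Velocity}

\begin{notation}
The positive constants $c,C$ may change from line to line. They depend only on
$\sigma$, $k$, $\beta$ and, when $\Omega$ is assumed to be a polyhedron, on
$\Omega$. On a fixed cell we write $F=F_K$, $J=J_K$, $\hat q=q\circ F$, and
$b_i:=x_i(1-x_i)$ for $x\in\Kh$. For $q\in S_{k-1}$ and
$\mathcal{A}\subset\T$, let
\[
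|q|_K^2:=h_K^3\Vert\nabla\hat q\Vert_{\Kh}^2,\qquad
|q|_{\mathcal{A}}^2:=\sum_{K\in\mathcal{A}}|q|_K^2.
\]
\end{notation}

By (\ref{shape}), $ch_K^3\leq J\leq Ch_K^3$. Equivalence of norms for
polynomials on $\Kh$ gives, for $q\in S_{k-1}$ and $\bv\in\bS_k$,
\begin{equation}
c|q|_K\leq h_K\Vert\nabla q\Vert_K\leq C|q|_K,\qquad
|q|_K\leq C\Vert q\Vert_K,\qquad
\Vert\bv\Vert_{1,\T}^2\leq C\sum_{K\in\T}h_K^{-2}\Vert\bv\Vert_K^2.
\label{scaling}
\end{equation}
Since the pressure is continuous, $(q,\Div\bv)=-(\bv,\nabla q)$ for
$\bv\in\bS_{k,\mathrm{slip}}$. Hence
$|(\bv,\nabla q)|\leq s_{\mathbf{X}}(q)\Vert\bv\Vert_{1,\T}$ for
$\bv\in\mathbf{X}$. The following reduction is due to Verf\"urth
\cite{Verfuerth}.

\begin{lemma}
\label{LemVerf}Every $q\in M_{k-1}$ satisfies
$\Vert q\Vert\leq C(s(q)+|q|_\T)$.
\end{lemma}

\begin{proof}
Let $\bu\in\mathbf{H}_0^1(\Omega)$ and let $\mathcal{C}\bu\in\bS_{1,0}$ be its
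quasi-interpolant from (\ref{clement}). Then
\[
(q,\Div\bu)=(q,\Div\mathcal{C}\bu)-(\bu-\mathcal{C}\bu,\nabla q)
\leq C(s(q)+|q|_\T)\Vert\nabla\bu\Vert,
\]
and (\ref{continfsup}) yields the claim.
\end{proof}

For $E\in\E_i(K)$, let $\lambda_E$ be the bilinear function of the two
variables other than $x_i$ which equals $1$ on the preimage of $E$ and $0$ on
the three parallel edges of $\Kh$. The derivative $\partial_iF$ is independent
of $x_i$ and bilinear in the other variables. Therefore
\begin{equation}
\partial_iF=\sum_{E\in\E_i(K)}\lambda_E\bt_E,\qquad\lambda_E\geq0,\qquad
\sum_{E\in\E_i(K)}\lambda_E=1.\label{columns}
\end{equation}
Let $\mathbb{Q}^{(i)}$ be the space of polynomials of degree at most $k-2$ in
$x_i$ and at most $k-1$ in the other two variables. It contains
$\partial_i\hat q$ for $q\in S_{k-1}$.

\begin{definition}
\label{DefW}The space $\bW$ of \emph{tangential fields} consists of all
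$\bv\in\bS_k$ which on each cell have the form
\begin{equation}
\bv\circ F=\sum_{i=1}^3b_i\,\phi_i\,\partial_iF\qquad\text{with }
\phi_i\in\mathbb{Q}^{(i)}.\label{tangential}
\end{equation}
We set $\bW_0:=\bW\cap\bS_{k,0}$. For an edge $E$ and $q\in S_{k-1}$, the
\emph{edge bubble} $\bB_E(q)$ is given by
\[
\bB_E(q)\circ F_K:=\begin{cases}
b_i\,\lambda_E\,(\partial_i\hat q)\,\bt_E&\text{if }E\in\E_i(K),\\
\mathbf{0}&\text{if }E\text{ is not an edge of }K.
\end{cases}
\]
\end{definition}

Every expression (\ref{tangential}) belongs to $(\mathbb{Q}_k)^3$. On a face
$x_j\in\{0,1\}$, its $j$-th term vanishes and the other two terms are tangent
to the face. Hence $\bW\subset\bS_{k,\mathrm{slip}}$. The chain rule gives
$\partial_iF\cdot(\nabla q)\circ F=\partial_i\hat q$, so that, for
$\bv\in\bW$,
\begin{equation}
(\bv,\nabla q)_K=\sum_{i=1}^3\int_{\Kh}J\,b_i\,\phi_i\,\partial_i\hat q,
\qquad
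\Vert\bv\Vert_{1,\T}^2\leq C\sum_{K\in\T}h_K^3\sum_{i=1}^3
\Vert\phi_i\Vert_{\Kh}^2.\label{pairing}
\end{equation}
The shape of the cell enters the first formula only through the positive
weight $J$.

\begin{lemma}
\label{LemBubble}Let $q\in S_{k-1}$. Then $\bB_E(q)\in\bS_k$, and
$\bB_E(q)\in\bS_{k,0}$ if $E\not\subset\partial\Omega$. On each cell,
\begin{equation}
\Vert\bB_E(q)\Vert_K\leq Ch_K|q|_K,\qquad
|(\bB_E(q),\nabla q)_K|\leq C|q|_K^2.\label{bubblebound}
\end{equation}
The sum $\bv(q):=\sum_E\bB_E(q)$ over all edges belongs to $\bW$, has the
coefficients $\phi_i=\partial_i\hat q$, and satisfies
\begin{equation}
(\bv(q),\nabla q)_K\geq c|q|_K^2\qquad\forall K\in\T.\label{positive}
\end{equation}
\end{lemma}

\begin{proof}
The product $b_i\lambda_E\partial_i\hat q$ lies in $\mathbb{Q}_k$. It vanishes
on the four faces of $K$ which do not contain $E$. Let a face containing $E$
be parametrized by a bilinear map $g(y_1,y_2)$, with $E$ corresponding to
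$y_2=0$. The trace of $\bB_E(q)$ on this face is
\[
y_1(1-y_1)(1-y_2)\,\partial_1(q\circ g)(y_1,y_2)\,\partial_1g(y_1,0).
\]
The only ambiguity in $g$ is the reflection $y_1\mapsto1-y_1$, which changes
the sign of both derivatives. The traces from the two adjacent cells thus
agree, and $\bB_E(q)\in\bS_k$. If $E\not\subset\partial\Omega$, no boundary
face contains $E$, so the bubble vanishes on $\partial\Omega$. The bounds
(\ref{bubblebound}) follow from $|\bt_E|\leq h_K$ and (\ref{scaling}).

By (\ref{columns}), $\bv(q)\circ F=\sum_ib_i(\partial_i\hat q)\partial_iF$.
Now (\ref{pairing}) and equivalence of norms on $\mathbb{Q}^{(i)}$ give
\[
(\bv(q),\nabla q)_K=\sum_{i=1}^3\int_{\Kh}J\,b_i(\partial_i\hat q)^2
\geq ch_K^3\Vert\nabla\hat q\Vert_{\Kh}^2,
\]
which is (\ref{positive}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSlip}]
From (\ref{positive}) and (\ref{pairing}) we get
$c|q|_\T^2\leq(\bv(q),\nabla q)\leq Cs_{\bW}(q)|q|_\T$. Lemma \ref{LemVerf}
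then gives $\Vert q\Vert\leq C(s(q)+s_{\bW}(q))$. Both $\bS_{k,0}$ and $\bW$
are subspaces of $\bS_{k,\mathrm{slip}}$.
\end{proof}

\subsection{The Critical Functions}

Under no-slip conditions, only the tangential fields in $\bW_0$ are available.

\begin{definition}
A non-constant $q\in S_{k-1}$ is a \emph{critical function} if
$(q,\Div\bv)=0$ for all $\bv\in\bW_0$.
\end{definition}

\begin{remark}
\label{RemCrit}Critical functions exist even on Cartesian meshes. Let $X$ be
the space of continuous piecewise polynomials of degree $k-1$ on a partition
of $[0,1]$, and consider the corresponding tensor mesh of the unit cube.
Define $\mu\in X$ by $\int_0^1\mu w=w(0)$ for all $w\in X$. For a single
interval, $\mu$ is a multiple of the Jacobi polynomial
$P_{k-1}^{(0,1)}(2x-1)$; compare the critical functions in \cite{CS}. For any
$f\in X\setminus\{0\}$,
\[
q(x)=\mu(x_1)\mu(x_2)f(x_3)
\]
is critical. Indeed, let $\bv\in\bW_0$ and, for given $i$, choose
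$j\in\{1,2\}\setminus\{i\}$. As a function of $x_j$, the component $v_i$
belongs to $X$ and vanishes at $0$. Integration in $x_j$ gives
$(v_i,\partial_iq)=0$.
\end{remark}

On general meshes we have no such formula, but the next lemma locates the
critical functions. We call an edge \textit{active} if it has an endpoint in
$\Omega$, and we set, on each cell,
\begin{equation}
\chi_i:=\sum_{E\in\E_i(K)\text{ active}}\lambda_E.\label{defchii}
\end{equation}

\begin{lemma}
\label{LemCrit}Every $q\in S_{k-1}$ satisfies
\begin{equation}
|q|_\T\leq C\big(s_{\bW_0}(q)+|q|_{\T_\partial}\big).\label{concentration}
\end{equation}
In particular, the boundary cells carry a fixed fraction of $|q|_\T$ if $q$ is
critical. Under the assumption of Theorem \ref{ThmNoSlip}(a), the term
$|q|_{\T_\partial}$ can be omitted and there are no critical functions.
\end{lemma}

\begin{proof}
\textbf{Part a: General meshes.} Let $\Pi_i$ be the Lagrange interpolation of
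degree $k-1$ in each of the two variables other than $x_i$, with the nodes
$l/(k-1)$, $0\leq l\leq k-1$. Define $\bv$ by (\ref{tangential}) with
$\phi_i:=\Pi_i(\chi_i\partial_i\hat q)$.

The nodes include $0$ and $1$. Hence the trace of $\bv$ on a face involves
only the parametrization of this face, the trace of $q$, and the set of its
active edges. As the nodes are symmetric, the trace does not change if the
parametrization is composed with a symmetry of the square. So $\bv$ is
continuous. A boundary face has no active edge, and thus $\bv\in\bW_0$.

On inner cells we have $\bv=\bv(q)$, and on all cells
$\Vert\phi_i\Vert_{\Kh}\leq C\Vert\partial_i\hat q\Vert_{\Kh}$. By
(\ref{pairing}) and (\ref{positive}),
\[
c|q|_\T^2-C|q|_{\T_\partial}^2\leq(\bv,\nabla q)\leq Cs_{\bW_0}(q)|q|_\T.
\]
Since $|q|_{\T_\partial}\leq|q|_\T$, this implies (\ref{concentration}).

\textbf{Part b: A closed layer of boundary cells.} In each boundary cell,
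choose the coordinates so that $K\cap\partial\Omega$ corresponds to $x_3=0$.
The face $x_3=1$ is the only face of $K$ which is disjoint from
$\partial\Omega$. Each of the four lateral faces meets $\partial\Omega$ in
exactly one edge. It is therefore a lateral face of another boundary cell, and
the coordinates $x_3$ of the two cells agree on it.

First take $\phi_1=\phi_2=0$, $\phi_3=\partial_3\hat q$ on the boundary cells
and $\phi_i=0$ on the inner cells. This field is continuous across the lateral
faces and vanishes on all other faces, so it lies in $\bW_0$. With
\[
N^2:=\sum_{K\in\T_\partial}h_K^3\Vert\partial_3\hat q\Vert_{\Kh}^2,
\]
(\ref{pairing}) gives $cN^2\leq Cs_{\bW_0}(q)N$, that is,
$N\leq Cs_{\bW_0}(q)$.

Next let $\bv:=\bv(q)$ on the inner cells, and on the boundary cells take
\[
\phi_i:=x_3\,\partial_i\hat q(x_1,x_2,1)\quad(i=1,2),\qquad
\phi_3:=\partial_3\hat q.
\]
We have $\phi_i\in\mathbb{Q}^{(i)}$ because $k\geq2$. The field vanishes for
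$x_3=0$, equals $\bv(q)$ for $x_3=1$, and is continuous across the lateral
faces. Hence $\bv\in\bW_0$. For $i=1,2$, the difference
$\phi_i-x_3\partial_i\hat q=x_3\int_{x_3}^1\partial_i\partial_3\hat q$ has
norm at most $C\Vert\partial_3\hat q\Vert_{\Kh}$. The weights $x_3b_i$ are
positive almost everywhere. Thus (\ref{pairing}) and equivalence of norms give
\[
c|q|_\T^2-CN|q|_\T\leq(\bv,\nabla q)\leq Cs_{\bW_0}(q)|q|_\T,
\]
and we conclude that $|q|_\T\leq Cs_{\bW_0}(q)$.
\end{proof}

Lemmas \ref{LemVerf} and \ref{LemCrit} prove Theorem \ref{ThmNoSlip}(a). On an
arbitrary mesh they give
\begin{equation}
\Vert q\Vert^2\leq C\big(s(q)^2+|q|_{\T_\partial}^2\big)\qquad
\forall q\in M_{k-1}.\label{reduction}
\end{equation}
By Remark \ref{RemCrit}, velocities outside $\bW_0$ are needed to remove the
last term.

\subsection{Elimination of the Critical Functions}

The second family of test functions comes from the inclusion
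$\mathbb{Q}_{k-1}\cdot\mathbb{Q}_1\subset\mathbb{Q}_k$.

\begin{lemma}
\label{LemMult}Let $\bP\in\bS_{1,0}$ satisfy $|\bP|\leq Ah$ for some $A>0$.
Then
\[
\int_\Omega q^2\Div\bP\leq CA\kappa\,s(q)\Vert q\Vert\qquad
\forall q\in S_{k-1}.
\]
\end{lemma}

\begin{proof}
The field $q\bP$ belongs to $\bS_{k,0}$, and (\ref{scaling}) gives
$\Vert q\bP\Vert_{1,\T}\leq CA\kappa\Vert q\Vert$. Integration by parts shows
that
$\int_\Omega q^2\Div\bP=-\int_\Omega\bP\cdot\nabla(q^2)=-2(q\bP,\nabla q)$.
\end{proof}

We now construct a field which expands the boundary cells and compresses the
others only slightly. The distortion of the cells is harmless here because
$S_1$ contains all affine functions.

\begin{lemma}
\label{LemField}Let $0<\eta\leq1/2$, and consider one of the following cases.
\begin{enumerate}
\item The vertices of $\T$ are placed relative to a domain $G$ of class $C^3$
as in Theorem \ref{ThmNoSlip}(b), $h\leq h_0$, and
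$\mathcal{A}:=\T_\partial$.
\item $\Omega$ is a Lipschitz polyhedron and
$\mathcal{A}:=\T_\partial\setminus\T_\Sigma^{L_0}$.
\end{enumerate}
For suitable positive numbers $A$ and $h_0$ (resp.\ $L_0$), which depend only
on $\eta$, $\sigma$, and $G$ (resp.\ $\Omega$), there is a field
$\bP\in\bS_{1,0}$ with
\begin{equation}
|\bP|\leq Ah,\qquad\Div\bP\geq-\eta\ \text{ in }\Omega,\qquad
\Div\bP\geq\tfrac12\ \text{ on all }K\in\mathcal{A}.\label{field}
\end{equation}
\end{lemma}

\begin{proof}
Let $0<\varepsilon<1$. There are $R=R(\varepsilon)\geq1$ and
$\rho\in C^2(\mathbb{R})$ with
\begin{equation}
\rho(t)=t\ \ (t\leq1),\qquad\rho(t)=0\ \ (t\geq R),\qquad
-\varepsilon\leq\rho'\leq1,\qquad|\rho''|\leq\varepsilon.\label{profile}
\end{equation}
To see this, take $g\in C^1(\mathbb{R})$ with $-\varepsilon\leq g\leq1$, $g=1$
on $(-\infty,1]$, $g=0$ near $+\infty$, and $\int_0^\infty g=0$. Then put
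$\rho(t):=a\int_0^{t/a}g$ with $a\geq1$ sufficiently large. Note that
$|\rho|\leq R$ on $[-1,\infty)$. Let $I$ be the nodal interpolation into
$\bS_1$. It does not increase the maximum norm.

\textbf{Case 1: Smooth boundary.} Let $d$ be the signed distance to
$\partial G$, positive in $G$. It is of class $C^3$ on some tube
$\{|d|\leq r_0\}$, $r_0\leq1$, and $|\nabla d|=1$ there
\cite[Lem.~14.16]{GT}. Assume $Rh<r_0$ and set
\[
\bU:=h\,\rho(d/h)\,\nabla d,\qquad\bP:=I\bU,
\]
with $\bU=\mathbf{0}$ where $d\geq Rh$. The convex hull of every cell lies in
$\{d\geq-h\}$. On this set $\bU$ is of class $C^2$ and, with a constant $C_G$
depending only on $G$,
\[
|\bU|\leq Rh,\qquad|\Div\bU-\rho'(d/h)|\leq C_GRh,\qquad
|D^2\bU|\leq\varepsilon h^{-1}+C_G.
\]
The interpolation estimate (\ref{nodal}) yields
\[
|\Div\bP-\rho'(d/h)|\leq C(\varepsilon+C_GRh)\qquad\text{in }\Omega.
\]
As $\bU$ vanishes at the boundary vertices, $\bP\in\bS_{1,0}$. On boundary
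cells we have $|d|\leq h$ and hence $\rho'(d/h)=1$. We obtain (\ref{field}) by
choosing first $\varepsilon$ and then $h_0$ small enough.

\textbf{Case 2: Polyhedron.} Let $\Gamma_j$ be the finitely many components of
$\partial\Omega\setminus\Sigma$. Denote by $\bn_j$ the inner unit normal of
$\Gamma_j$, by $\pi_j$ the orthogonal projection onto its plane, and by $d_j$
the affine function which vanishes on $\Gamma_j$ and has gradient $\bn_j$. The
closures of the $\Gamma_j$ are polygons which meet only in $\Sigma$. Hence
there is $c_\Omega\in(0,1]$ with the following property: for $y\in\Gamma_j$,
the open ball $B$ with centre $y$ and radius $c_\Omega\dist(y,\Sigma)$
satisfies
\begin{equation}
B\cap\Omega=B\cap\{d_j>0\}.\label{halfball}
\end{equation}

Let $\ell:=\max\{1/\varepsilon,(R+2)/c_\Omega\}$. In the plane of $\Gamma_j$,
mollify the characteristic function of
$\{y\in\Gamma_j:\dist(y,\Sigma)\geq2\ell h\}$ with radius $\ell h$. The result
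$\psi_j$ has values in $[0,1]$ and satisfies
$|D^m\psi_j|\leq C(\ell h)^{-m}$ for $m=1,2$. It is supported in
$\{y\in\Gamma_j:\dist(y,\Sigma)\geq\ell h\}$ and equals $1$ at all
$y\in\Gamma_j$ with $\dist(y,\Sigma)\geq3\ell h$. Set
\[
\bU_j:=\begin{cases}
h\,\rho(d_j/h)\,(\psi_j\circ\pi_j)\,\bn_j&\text{where }d_j\geq0,\\
\mathbf{0}&\text{where }d_j<0,
\end{cases}
\qquad\bP:=\sum_jI\bU_j.
\]
The field $\bU_j$ is supported in
$Z_j:=\{y+t\bn_j:y\in\operatorname{supp}\psi_j,\ 0\leq t\leq Rh\}$. By
(\ref{halfball}), $Z_j$ meets $\partial\Omega$ only where $d_j=0$. Thus
$\bP\in\bS_{1,0}$, and clearly $|\bP|\leq CRh$.

If a cell $K$ has no vertex in $Z_j$, then $I\bU_j=\mathbf{0}$ on $K$.
Otherwise $K$ lies within distance $(R+1)h$ of a point of
$\operatorname{supp}\psi_j$. By (\ref{halfball}), its convex hull is then
contained in the half space $\{d_j\geq0\}$. There $\bU_j$ is of class $C^2$
and
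\[
\Div\bU_j=\rho'(d_j/h)\,\psi_j\circ\pi_j,\qquad
|D^2\bU_j|\leq\frac Ch\Big(\varepsilon+\frac1\ell+\frac R{\ell^2}\Big)
\leq\frac{C\varepsilon}h.
\]
So (\ref{nodal}) gives $\Div I\bU_j\geq-C\varepsilon$ on all cells.

Finally, let $L_0:=4\ell$ and $K\in\T_\partial\setminus\T_\Sigma^{L_0}$. This
cell has a vertex $z$ in some $\Gamma_j$, and $\dist(z,\Sigma)>4\ell h$. Then
$z\in Z_j$, and $\psi_j\circ\pi_j=1$ and $0\leq d_j\leq h$ on $K$. Hence
$\Div I\bU_j\geq1-C\varepsilon$ on $K$. Summation over $j$ proves
(\ref{field}) for small $\varepsilon$.
\end{proof}

\begin{lemma}
\label{LemElim}In both cases of Lemma \ref{LemField}, with $\eta$ small enough
in terms of $\sigma$, $k$, $\beta$ and, in the second case, $\Omega$, it holds
\begin{equation}
\Vert q\Vert^2\leq C\big((1+A\kappa)^2s(q)^2
+|q|_{\T_\partial\setminus\mathcal{A}}^2\big)\qquad\forall q\in M_{k-1}.
\label{elim}
\end{equation}
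\end{lemma}

\begin{proof}
By (\ref{field}) and Lemma \ref{LemMult},
\[
\frac12\sum_{K\in\mathcal{A}}\Vert q\Vert_K^2-\eta\Vert q\Vert^2
\leq\int_\Omega q^2\Div\bP\leq CA\kappa\,s(q)\Vert q\Vert.
\]
We use $|q|_K\leq C\Vert q\Vert_K$ and insert the result into
(\ref{reduction}):
\[
\Vert q\Vert^2\leq C\big(s(q)^2+\eta\Vert q\Vert^2+A\kappa\,s(q)\Vert q\Vert
+|q|_{\T_\partial\setminus\mathcal{A}}^2\big).
\]
This $C$ is independent of $\eta$. Choose $\eta\leq1/(2C)$ and apply Young's
inequality.
\end{proof}

In the first case, $\T_\partial\setminus\mathcal{A}$ is empty, and Theorem
\ref{ThmNoSlip}(b) is proved. In the second case we have found
$L_0=L_0(\sigma,k,\Omega)$ such that
\begin{equation}
\Vert q\Vert^2\leq C\big(\kappa^2s(q)^2+|q|_{\T_\Sigma^{L_0}}^2\big)\qquad
\forall q\in M_{k-1}.\label{edgesonly}
\end{equation}
This implies (\ref{uncond}) for every $L\geq L_0$.

For the remaining statements we test with the active edge bubbles. In contrast
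to $\bv(q)$, their sum need not be a tangential field on a boundary cell. Let
\[
a_K(q):=\sum_{E\text{ active}}(\bB_E(q),\nabla q)_K.
\]

\begin{lemma}
\label{LemTwist}Let $K$ be an inner cell, or a boundary cell with a vertex in
$\Omega$ and $4k\tau_K\leq m_K$. Then $a_K(q)\geq c|q|_K^2$ for all
$q\in S_{k-1}$.
\end{lemma}

For inner cells this is (\ref{positive}). The proof for boundary cells is
given in Appendix \ref{AppTwist}.\medskip

\begin{proof}[Proof of Theorem \ref{ThmNoSlip}(c)]
The sum $\bv$ of the active bubbles belongs to $\bS_{k,0}$. It satisfies
$\Vert\bv\Vert_{1,\T}\leq C|q|_\T$ by (\ref{bubblebound}) and (\ref{scaling}),
and $(\bv,\nabla q)\geq c|q|_\T^2$ by Lemma \ref{LemTwist}. Hence
$|q|_\T\leq Cs(q)$, and Lemma \ref{LemVerf} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmPoly}]
Let $L\geq2(L_0+1)$, to be fixed at the end, and define
\[
\omega(x):=\max\Big\{0,\,1-\frac{\dist(x,\Sigma)}{Lh}\Big\}.
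\]
This function has Lipschitz constant at most $1/(Lh)$. It is at least $1/2$ on
the cells in $\T_\Sigma^{L_0}$ and vanishes on those in
$\T_\partial\setminus\T_\Sigma^L$. We claim that each of the conditions (i)
and (ii) implies
\begin{equation}
\gamma\,|q|_{\T_\Sigma^{L_0}}^2\leq C\Big(\kappa\,s(q)\Vert q\Vert
+\frac1L\Vert q\Vert^2\Big),\label{claim}
\end{equation}
with $C$ independent of $L$ and $\gamma$.

\textbf{Case (i).} Let $\omega_E$ be the value of $\omega$ at the midpoint of
$E$, and let
\[
\bv:=\sum_{E\text{ active}}\omega_E\bB_E(q)\in\bS_{k,0}.
\]
Then $\Vert\bv\Vert_{1,\T}\leq C|q|_\T\leq C\Vert q\Vert$. With
$\omega_K:=\min_K\omega$ we have $|\omega_E-\omega_K|\leq1/L$ for all edges of
$K$. By (\ref{bubblebound}),
\[
(\bv,\nabla q)_K\geq\omega_Ka_K(q)-\frac CL|q|_K^2.
\]
Lemma \ref{LemTwist} applies to every cell with $\omega_K>0$. Summation over
$K$ gives (\ref{claim}).

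\textbf{Case (ii).} The field $\boldsymbol{\zeta}:=\omega\bxi$ has Lipschitz
constant at most $2/(Lh)$. Let
\[
\bP:=h\sum_z\boldsymbol{\zeta}(z)\varphi_z,
\]
where $z$ runs over the vertices in $\Omega$. Then $\bP\in\bS_{1,0}$ and
$|\bP|\leq h$. On a cell $K$ we have $|\nabla\varphi_z|\leq C/h_K$, and hence
\[
\Div\bP(x)=h\,\boldsymbol{\zeta}(x)\cdot\nabla\chi(x)
+h\sum_z\big(\boldsymbol{\zeta}(z)-\boldsymbol{\zeta}(x)\big)\cdot
\nabla\varphi_z(x)\geq\gamma h\,\omega(x)|\nabla\chi(x)|-\frac CL.
\]
Here we used (ii) on $\T_\Sigma^L$ and $\omega\nabla\chi=0$ on all other
cells.

A cell $K\in\T_\Sigma^{L_0}$ has vertices both in $\Omega$ and on
$\partial\Omega$. So $\hat\chi$ is one of finitely many non-constant
polynomials, and equivalence of norms gives
\[
\int_Kh\,\omega|\nabla\chi|\,q^2\geq ch_K^3\int_{\Kh}|\nabla\hat\chi|\,\hat q^2
\geq c|q|_K^2.
\]
Now (\ref{claim}) follows from Lemma \ref{LemMult} with $A=1$.

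In both cases we insert (\ref{claim}) into (\ref{edgesonly}) and choose $L$ so
large that the term $C\Vert q\Vert^2/(\gamma L)$ can be absorbed on the
left-hand side. Young's inequality then yields
$c\Vert q\Vert\leq\kappa\,s(q)$, where $c$ depends also on $\gamma$.
\end{proof}

\appendix

\section{Interpolation on Trilinear Cells\label{AppInterp}}

We recall two standard estimates and explain why they require only
(\ref{shape}). In this appendix, $C$ depends only on $\sigma$.

Let $u$ be of class $C^2$ on the convex hull of $K$, and let $T$ be its affine
Taylor polynomial at a vertex. Since $T\circ F\in\mathbb{Q}_1$, the nodal
interpolant satisfies $Iu-u=I(u-T)-(u-T)$ on $K$. Together with
$|\nabla\varphi_z|\leq C/h_K$ and Taylor's theorem, this gives
\begin{equation}
\max_K|\nabla(Iu-u)|\leq Ch_K\max_{\operatorname{conv}K}|D^2u|.\label{nodal}
\end{equation}

Second, there is an operator $\mathcal{C}:H_0^1(\Omega)\to S_{1,0}$ of
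Cl\'ement type \cite{Clement} with
\begin{equation}
\Vert\nabla\mathcal{C}u\Vert^2+\sum_{K\in\T}h_K^{-2}
\Vert u-\mathcal{C}u\Vert_K^2\leq C\Vert\nabla u\Vert^2.\label{clement}
\end{equation}
Let $u_K$ be the mean of $u\circ F_K$. For a vertex $z\in\Omega$, put
$\mathcal{C}u(z):=u_K$ for one cell $K\ni z$, and put $\mathcal{C}u(z):=0$ for
$z\in\partial\Omega$.

By (\ref{shape}), the solid angles of the cells are bounded from below, so the
nodal patch $\Omega_z$ of $z$ consists of at most $C$ cells. Since $\Omega$ is
Lipschitz, these cells are connected through common faces, and so they have
comparable diameters. If $z\in\partial\Omega$, one of them has a face on
$\partial\Omega$.

The Poincar\'e and trace inequalities on $\Kh$ show that
$\Vert u-u_K\Vert_K\leq Ch_K\Vert\nabla u\Vert_K$, and that the mean of
$u\circ F_K$ over a face of $\Kh$ differs from $u_K$ by at most
$Ch_K^{-1/2}\Vert\nabla u\Vert_K$. These face means agree for adjacent cells
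and vanish on the boundary. Hence
\[
|\mathcal{C}u(z)-u_K|\leq Ch_K^{-1/2}\Vert\nabla u\Vert_{\Omega_z}\qquad
\text{for all }K\ni z,
\]
and (\ref{clement}) follows by summation.

\section{Edge Bubbles on Cells with Bounded Twist\label{AppTwist}}

We prove Lemma \ref{LemTwist} for a boundary cell. Write
$q_i:=\partial_i\hat q$ and, with $\chi_i$ as in (\ref{defchii}),
\[
N_i^2:=\int_{\Kh}b_i\chi_iq_i^2.
\]

\textbf{Part a: Cramer's rule.} Let $D_j(\bt)$ be the determinant of $DF$ with
its $j$-th column replaced by $\bt$. Then
$J\,\bt\cdot(\nabla q)\circ F=\sum_jD_j(\bt)q_j$. By (\ref{columns}), each
column of $DF$ is a convex combination of edge vectors. For $E\in\E_i(K)$,
definition (\ref{deftwist}) therefore gives $D_i(\bt_E)\geq m_K$ and
$|D_j(\bt_E)|\leq\tau_K$ for $j\neq i$. It follows that
\begin{equation}
a_K(q)\geq m_K\sum_iN_i^2-\tau_K\sum_{i\neq j}\int_{\Kh}b_i\chi_i|q_i||q_j|.
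\label{cramer}
\end{equation}

\textbf{Part b: The mixed terms.} We first show $b_i\chi_i\leq\chi_j$ for
$i\neq j$, say for $(i,j)=(1,2)$. Both sides are affine in $x_3$, so it
suffices to consider a face $x_3\in\{0,1\}$. If $\chi_1$ does not vanish
identically on this face, one of its vertices lies in $\Omega$. The edge in
$\E_2(K)$ through this vertex is active. Hence
$\chi_2\geq\min\{x_1,1-x_1\}\geq b_1\chi_1$ on the face.

Next, every univariate polynomial $g$ of degree at most $k-2$ satisfies
\begin{equation}
\int_0^1g^2\,dy\leq\Big(\frac{7k}4\Big)^2\int_0^1y(1-y)g^2\,dy.\label{gauss}
\end{equation}
Indeed, the Gauss rule with $k$ nodes $y_\nu=(1-\cos\theta_\nu)/2$ is exact for
both integrals, and $y_\nu(1-y_\nu)=\frac14\sin^2\theta_\nu$. By
\cite[Thm.~6.21.2]{Szego}, all $\theta_\nu$ lie in
$[\frac\pi{2k+1},\pi-\frac\pi{2k+1}]$. Concavity of the sine and $k\geq2$ give
\[
\sin\theta_\nu\geq\frac5{2k+1}\sin\frac\pi5\geq\frac2k\sin\frac\pi5
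\geq\frac8{7k},
\]
which proves (\ref{gauss}).

Since $\chi_j$ is independent of $x_j$, we may apply (\ref{gauss}) to $q_j$ in
this variable and obtain
\[
\int_{\Kh}b_i\chi_i|q_i||q_j|\leq N_i\Big(\int_{\Kh}\chi_jq_j^2\Big)^{1/2}
\leq\frac{7k}4N_iN_j.
\]
With $\sum_{i\neq j}N_iN_j\leq2\sum_iN_i^2$ and $4k\tau_K\leq m_K$, estimate
(\ref{cramer}) becomes
\[
a_K(q)\geq\Big(m_K-\frac{7k}2\tau_K\Big)\sum_iN_i^2
\geq\frac{m_K}8\sum_iN_i^2.
\]
The three edges of $K$ at a vertex in $\Omega$ are active, so
$\sum_iN_i^2\geq c\Vert\nabla\hat q\Vert_{\Kh}^2$.

\textbf{Part c: A lower bound for $m_K$.} It remains to show
$m_K\geq J(0)/64$, which implies $m_K\geq ch_K^3$. This inequality and the
hypothesis are invariant under orientation preserving affine maps, so we may
assume that $DF(0)$ is the identity. Then $m_K\leq1$ and $\tau_K\leq1/8$.

Let $E\in\E_i(K)$. Taking the other two edges in the definition of $\tau_K$ at
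the vertex $F(0)$, we see that $|(\bt_E)_j|\leq1/8$ for $j\neq i$. On a face,
the difference of two opposite edge vectors equals the difference of the other
two. So the $i$-th components of the vectors of two edges in $\E_i(K)$ on a
common face differ by at most $1/4$. At most two such steps lead from the edge
at $F(0)$ to $E$, and thus $(\bt_E)_i\geq1/2$.

By Gershgorin's theorem, all eigenvalues of the matrices in the definition of
$m_K$ have real part at least $1/4$. Their determinants are therefore at least
$1/64$.\ \rule{0.5em}{0.5em}

\section{Perturbed Cartesian Meshes\label{AppCube}}

Let $\Omega=(0,1)^3$. Let $\T$ arise from the Cartesian mesh of spacing $1/n$
by moving the vertices, where a vertex on a face of $\Omega$ stays on that
face. Assume (\ref{shape}) and $h\to0$ as $n\to\infty$. Fix $\delta<1/8$, and
suppose that the vertices of the cells in $\T_\Sigma^L$ are moved by at most
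$\delta/n$ in each coordinate. We verify condition (ii) of Theorem
\ref{ThmPoly} for large $n$, with $\gamma$ depending only on $\delta$ and with
\[
\bxi(x):=\tfrac1{\sqrt3}(1-2x_1,\,1-2x_2,\,1-2x_3)^T.
\]
The bounds on $|\bxi|$ and on its Lipschitz constant hold for small $h$.

On $K\in\T_\Sigma^L$, the entries of $nDF$ differ from those of the identity
by at most $2\delta$. Let $y:=\sqrt3\,(nDF)^{-1}(\bxi\circ F)$ and
$Y:=|y_1|+|y_2|+|y_3|$. Then $|y_j-\sqrt3\,\xi_j\circ F|\leq2\delta Y$ for all
$j$. If $K$ touches the face $x_i=0$ of $\Omega$, this implies
\[
y_i\geq1-2h-2\delta Y,\qquad Y\leq|y_i|+2+4\delta Y.
\]
Eliminating $Y$, we get
\[
y_i+\frac{2\delta}{1-4\delta}|y_i|\geq\frac{1-8\delta}{1-4\delta}-2h.
\]
The coefficient of $|y_i|$ is less than $1/2$. Hence $y_i\geq c_\delta>0$ for
small $h$. In the same way, $y_i\leq-c_\delta$ if $K$ touches the face
$x_i=1$.

The polynomial $\hat\chi$ is a product with one factor for each face of
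$\Omega$ touched by $K$. In reference coordinates, this factor is $x_i$ in the
first case and $1-x_i$ in the second. Consequently,
\[
(\bxi\cdot\nabla\chi)\circ F=\frac n{\sqrt3}\sum_iy_i\,\partial_i\hat\chi
\geq\frac{nc_\delta}{\sqrt3}\sum_i|\partial_i\hat\chi|
\geq\gamma\,|\nabla\chi|\circ F,
\]
where the last step uses $|DF^{-1}|\leq n/(1-6\delta)$.

\begin{thebibliography}{99}

\bibitem{BaranStoyan}\'A.~Baran and G.~Stoyan. Gauss-Legendre elements: a
stable, higher order non-conforming finite element family. \textit{Computing},
79:1--21, 2007.

\bibitem{BP}M.~Bercovier and O.~Pironneau. Error estimates for finite element
method solution of the Stokes problem in the primitive variables.
\textit{Numer. Math.}, 33:211--224, 1979.

\bibitem{Boffi}D.~Boffi. Three-dimensional finite element methods for the
Stokes problem. \textit{SIAM J. Numer. Anal.}, 34:664--670, 1997.

\bibitem{BrezziFalk}F.~Brezzi and R.~S. Falk. Stability of higher-order
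Hood-Taylor methods. \textit{SIAM J. Numer. Anal.}, 28:581--590, 1991.

\bibitem{CS}C.~Carstensen and S.~Sauter. Critical functions and inf-sup
stability of Crouzeix-Raviart elements. arXiv:2105.14981, 2021.

\bibitem{Clement}P.~Cl\'ement. Approximation by finite element functions using
local regularization. \textit{RAIRO Anal. Num\'er.}, 9:77--84, 1975.

\bibitem{GT}D.~Gilbarg and N.~S. Trudinger. \textit{Elliptic Partial
Differential Equations of Second Order}. Springer, Berlin, second edition,
1983.

\bibitem{GR}V.~Girault and P.-A. Raviart. \textit{Finite Element Methods for
Navier-Stokes Equations}. Springer, Berlin, 1986.

\bibitem{SV}L.~R. Scott and M.~Vogelius. Norm estimates for a maximal right
inverse of the divergence operator in spaces of piecewise polynomials.
\textit{RAIRO Mod\'el. Math. Anal. Num\'er.}, 19:111--143, 1985.

\bibitem{Stenberg87}R.~Stenberg. On some three-dimensional finite elements for
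incompressible media. \textit{Comput. Methods Appl. Mech. Engrg.},
63:261--269, 1987.

\bibitem{Stenberg90}R.~Stenberg. Error analysis of some finite element methods
for the Stokes problem. \textit{Math. Comp.}, 54:495--508, 1990.

\bibitem{Szego}G.~Szeg\H{o}. \textit{Orthogonal Polynomials}. American
Mathematical Society, Providence, fourth edition, 1975.

\bibitem{TH}C.~Taylor and P.~Hood. A numerical solution of the Navier-Stokes
equations using the finite element technique. \textit{Comput. \& Fluids},
1:73--100, 1973.

\bibitem{Verfuerth}R.~Verf\"urth. Error estimates for a mixed finite element
approximation of the Stokes equations. \textit{RAIRO Anal. Num\'er.},
18:175--182, 1984.

\bibitem{Zulehner}W.~Zulehner. A short note on inf-sup conditions for the
Taylor-Hood family $Q_k$-$Q_{k-1}$. arXiv preprint, 2022.

\end{thebibliography}

\end{document}
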